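\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\OPT}{\mathrm{OPT}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}

\title{Contiguous Boundary Guarding: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of cutting the boundary of a simple polygon into as few chains as possible, each visible from a single guard. We give a short proof that it can be solved in polynomial time. The main step is a convexity argument. If every guard sweeps an angle larger than $\pi$, then the guards and the endpoints of their chains form a convex polygon, and this lets us move an endpoint to a vertex. All relocations of guards and endpoints are justified by one lemma on winding numbers. The proof is self-contained, needs no general position, and bounds the bit complexity.
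\end{abstract}

\section{Introduction}

In the {\em art gallery problem} one looks for the fewest points of a polygon $P$ that together see all of $P$. The problem is $\exists\mathbb{R}$-complete~\cite{AAM}, even when only the boundary has to be seen~\cite{Stade}. In {\em contiguous boundary guarding}, posed by Shermer at CCCG 2024, each guard is responsible for one connected part of the boundary. Guards may stand anywhere in $P$, and their parts may end anywhere on the boundary.

Biniaz, Maheshwari, Mitchell, Odak, Polishchuk, and Shermer~\cite[Theorem~3]{Biniaz} proved that this variant is solvable in polynomial time. They run a greedy algorithm from polynomially many starting points. The difficulty is to show that one of the runs is optimal.

\subsection{Our results}

We reprove this theorem for all simple polygons, with the same bound of $O(n^6\log n)$ operations for $n$ vertices. For rational input, all numbers that occur have polynomial length.

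Section~\ref{tools-section} contains our visibility tool: a point that lies to the left of every side of a closed curve in $P$, and in its convex hull, sees the whole curve. The curve may cross or overlap itself, so we never have to work out how sight lines are arranged. Sections~\ref{greedy-section} and~\ref{optimal-section} give the algorithm. Section~\ref{proof-section} proves it optimal by examining the closed tour through the guards and the endpoints of their chains.

\subsection{Related work and results}

\subparagraph*{Polynomial-time exact algorithms}
Three proofs were found independently and published together~\cite{Merged}. Biniaz et al.~\cite{Biniaz} choose an optimal solution with lexicographically largest covering angles, restrict its guards by six lemmas, and then slide the guards one after another. Merrild, Rysgaard, Schou, and Svenning~\cite{Merrild} show that the greedy algorithm becomes optimal after polynomially many laps. Robson, Spalding-Jamieson, and Zheng~\cite{Robson} construct the greedy step as a piecewise fractional linear function and compose it with itself.

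De Berg, Conradi, van der Hoog, and Staals~\cite{Simpler} gave the simplest earlier proof that we know, with running time $O(\OPT\cdot n^2\log^2 n)$. A more technical algorithm~\cite{Tight} takes optimal $O(n\log n)$ time on the real RAM. We do not compete with these running times.

\subparagraph*{Comparison with the closest proof}
From~\cite{Simpler} we take the division of the guards at the angle $\pi$, the relocation of a guard with a small angle to a crossing of two edge lines, and essentially the resulting $O(n^2)$ starting points. That paper classifies guards by four conditions. It proves one relocation lemma for the failure of each condition, and a fifth, using shortest paths, for the remaining guards. To find a guard that can be moved to a crossing, it makes all chains maximal, finds a reflex vertex that blocks one guard, and locates the guard responsible for that vertex.

Here the two short Lemmas~\ref{node-lemma} and~\ref{narrow-lemma} do all the relocating, and the convex tour replaces the search for a movable guard. Shortest paths, blocking vertices, and the maximality assumption disappear. To our knowledge the argument with the tour is new.

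\subparagraph*{Other borrowed ideas}
The greedy algorithm and the use of a set of starting points follow~\cite{Biniaz}. Lemma~\ref{node-lemma} is a variant of the fact that a greedy guard can be placed at a corner of a feasible region~\cite{Biniaz,Merrild}. Our bound on bit length rests on the fractional linearity noticed in~\cite{Robson}. Lemma~\ref{curve-lemma} extends the description of the kernel of a simple polygon~\cite{LP}, which is also used in~\cite{Simpler}, to arbitrary closed curves. Decomposing a curve into signed triangles, and deducing convexity from sorted edge directions, are both folklore.

\subsection{Preliminaries}

The polygon $P$ is a closed region. We delete any vertices with angle $\pi$. An {\em edge line} is the line through an edge of $P$. Two points {\em see} each other if the segment between them lies in $P$.

We say that $z$ is {\em left of} $pq$ if $\det(q-p,z-p)\ge 0$. This includes the points of the line $pq$, and all points if $p=q$. The condition is unchanged by a cyclic shift of $p,q,z$.

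Direct the boundary counter-clockwise and parametrize it by $\mathbb{R}$ with period $n$, so that the integers are the vertices. We use the same letter for a parameter and its point. A {\em chain} is a part $\gamma=[s,t]$ of the boundary with $s<t\le s+n$. Its {\em inner vertices} are the integers in $(s,t)$, and its {\em edges} are the edges of $P$ that it overlaps in positive length. A {\em guard} of $\gamma$ is a point that sees all of $\gamma$. Let $K(\gamma)$ be the convex set of points that are left of every edge of $\gamma$. Every guard of $\gamma$ lies in $K(\gamma)$, because $P$ is locally to the left of each edge.

Since $P$ is closed, the parts assigned to the guards may be taken to be closed, and overlaps may be trimmed. So a {\em solution} consists of {\em breakpoints} $x_0<x_1<\dots<x_k=x_0+n$ and a guard $g_i$ of each chain $\gamma_i=[x_i,x_{i+1}]$. The least possible $k$ is $\OPT$. A boundary point is {\em good} if it is a breakpoint of some optimal solution.

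\begin{observation}\label{prolong-obs}
Let $\OPT\ge2$. If a chain of an optimal solution is prolonged at one end and still has a guard, then its new endpoint is good.
\end{observation}

Indeed, we can shorten the neighboring chain accordingly. By optimality it does not vanish.

\section{Preliminaries for the Algorithms}\label{tools-section}

\begin{lemma}\label{curve-lemma}
Let $Z$ be a closed polygonal curve in $P$, not necessarily simple. If a point $c$ in the convex hull of $Z$ is left of every side of $Z$, then $c$ sees all of $Z$.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_m,p_{m+1}=p_1$ be the corners of $Z$. We show that every triangle $\Delta_j=cp_jp_{j+1}$ lies in $P$. Each is counter-clockwise or flat, and their oriented boundaries add up to $Z$. Hence, for a point $z$ off these boundaries, the winding number of $Z$ around $z$ is the number of triangles containing $z$. This number is zero if $z\notin P$, because the complement of $P$ is connected, unbounded, and disjoint from $Z$. As $P$ is closed, every non-flat $\Delta_j$ lies in $P$.

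A flat $\Delta_j$ is the union of $cp_j$ and $p_jp_{j+1}$, so it lies in $P$ as soon as $c$ sees $p_j$. By induction along $Z$, it is therefore enough that $c$ sees one corner. This holds if some $\Delta_j$ is non-flat or if $c\in Z$. Otherwise $Z$ would lie on a single open ray from $c$, and its convex hull would miss $c$.
\end{proof}

For $p\in P$, let $A(p)$ be the arrangement formed by the edge lines and by the lines joining $p$ to the vertices other than $p$. Its {\em faces} are its closed faces of dimension $0$, $1$, and $2$. Let $Q(p)$ be the set of the $O(n^2)$ points where two of its lines cross. We recall the usual description of a visibility region.

\begin{observation}\label{face-obs}
The set of points seen by $p$ is a union of faces of $A(p)$.
\end{observation}

\begin{proof}
The lines through $p$ cut the plane into rays and open sectors. A sector contains no vertex, so in it $p$ sees either nothing or a triangle cut off by one edge. On a ray, $p$ sees a segment that ends at $p$, at a vertex, or at a crossing with an edge. Finally, the set seen by $p$ is closed.
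\end{proof}

\begin{lemma}\label{node-lemma}
If a chain $\gamma=[s,t]$ has a guard, then it has a guard in $Q(s)$.
\end{lemma}

\begin{proof}
Let $g$ be a guard, and let $\sigma$ be the smallest face of $A(s)$ containing $g$. Then $\sigma\subseteq K(\gamma)$, and $s$ sees all of $\sigma$ by Observation~\ref{face-obs}. In particular, $\sigma$ lies in $P$ and is the convex hull of its corners. Since $g$ is left of $tg$, so is some corner $c$ of $\sigma$. Consider the closed curve that goes from $c$ to $s$, along $\gamma$ to $t$, then to $g$, and back to $c$. It lies in $P$, and $c$ is left of all its sides. By Lemma~\ref{curve-lemma}, $c$ is a guard of $\gamma$.
\end{proof}

Lemma~\ref{curve-lemma}, applied to $[s,t]$ closed up by $tc$ and $cs$, also shows that $c$ is a guard of $[s,t]$ exactly when $c$ lies in $K([s,t])$ and sees $s$ and $t$. This can be checked with $O(n)$ operations by scanning the boundary. By Lemma~\ref{node-lemma}, we can thus handle the case $\OPT=1$ by testing each point of $Q(0)$ on the chain $[0,n]$. {\em In the rest of the paper, $\OPT\ge 2$.}

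If $c$ sees the boundary point $s$, let $r(c,s)$ be the largest $t\ge s$ such that $c$ sees the whole boundary from $s$ to $t$. By Observation~\ref{face-obs}, this point belongs to $Q(c)$. We find it with $O(n\log n)$ operations by binary search with the above test, first among the vertices, and then among the $O(n)$ points of $Q(c)$ on one edge.

\section{A Greedy Algorithm}\label{greedy-section}

Given a starting point $y_0$ on the boundary, compute
\[
y_{i+1}=\max\{\,r(c,y_i): c\in Q(y_i),\ c \text{ sees } y_i\,\},
\]
and assign $[y_i,y_{i+1}]$ to a point $c_i$ that attains the maximum. Stop on reaching $y_0+n$, and cut the last chain there. By Lemma~\ref{node-lemma}, each step takes the longest chain that starts at $y_i$ and has a guard.

\begin{theorem}\label{greedy-thr}
The greedy algorithm uses $O(n^4\log n)$ operations, and its solution is optimal if $y_0$ is good. If $y_0$ and the vertices have rational coordinates of $O(B)$ bits, then all numbers have $O(nB)$ bits.
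\end{theorem}

\begin{proof}
Every step reaches at least the next vertex, so there are at most $n+1$ steps. Each evaluates $r$ at $O(n^2)$ points. This gives the first claim.

Take an optimal solution with $x_0=y_0$. If $y_i\ge x_i$, then either $y_i\ge x_{i+1}$ or $g_i$ is a guard of $[y_i,x_{i+1}]$. In both cases $y_{i+1}\ge x_{i+1}$. So the algorithm stops after at most $\OPT$ steps.

In the sequence $y_0,c_0,y_1,c_1,\dots$, the successor of a point $p$ belongs to $Q(p)$. Hence it is $p$ itself, or a crossing of two edge lines, or the crossing of an edge line $\ell$ with the line through $p$ and a vertex $v$. In integer homogeneous coordinates the last point is $(p\times v)\times\ell$. This is linear in $p$, so it is only $O(B)$ bits longer than $p$. Thus all points of the sequence have $O(nB)$ bits. The same holds for the rejected candidates, and all tests evaluate polynomials of bounded degree in these points and the vertices.
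\end{proof}

\section{An Optimal Algorithm}\label{optimal-section}

For a vertex $p$, let $X(p)$ be the set of points where the line of an edge incident to $p$ crosses another edge line. This set contains $p$ and has at most $2n$ points. Let $S$ consist of
\begin{itemize}
\item the vertices of $P$, and
\item the points $r(c,p)$, where $p$ is a vertex and $c\in X(p)$ sees $p$.
\end{itemize}

\subparagraph*{Algorithm.} Run the greedy algorithm from every point of $S$, and keep a solution with the fewest guards.

\vspace{8pt}
By Theorem~\ref{greedy-thr}, correctness reduces to the next lemma, which we prove in Section~\ref{proof-section}.

\begin{lemma}\label{structural-lemma}
The set $S$ contains a good point.
\end{lemma}

The set $S$ has $O(n^2)$ points and is computed with $O(n^3\log n)$ operations. If the vertices have $B$-bit rational coordinates, then each $c\in X(p)$, and hence each $r(c,p)\in Q(c)$, has $O(B)$ bits. So Theorem~\ref{greedy-thr} gives the main result.

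\begin{theorem}\label{main-thr}
A minimum contiguous guarding of the boundary of any simple polygon with $n$ vertices can be found with $O(n^6\log n)$ arithmetic operations and comparisons. For rational input, it can be found in polynomial time on a Turing machine.
\end{theorem}

\section{A Proof of Lemma~\ref{structural-lemma}}\label{proof-section}

Suppose that no point of $S$ is good. Fix any optimal solution, with breakpoints $x_i$, chains $\gamma_i$, and guards $g_i$. Its {\em tour} is the closed polygonal curve
\[
T=x_0\,g_0\,x_1\,g_1\cdots x_{k-1}\,g_{k-1}\,x_0,
\]
which lies in $P$.

\subparagraph*{Overview} A guard that sweeps an angle of at most $\pi$ would yield a good point in $S$ (Lemma~\ref{narrow-lemma}). So all guards sweep more than $\pi$, and this makes $T$ convex (Lemma~\ref{convex-lemma}). Then $g_0$ and $g_1$ see each other, and one of them sees the whole edge containing $x_1$. Hence a vertex is good, a contradiction.

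\vspace{8pt}
Our assumption and Observation~\ref{prolong-obs} have two immediate consequences.
\begin{itemize}
\item[(a)] {\em No breakpoint is a vertex, and every $\gamma_i$ has an inner vertex.} Vertices are not good, and a chain within one edge could be prolonged to the end of that edge and guarded from there.
\item[(b)] {\em If $p$ is an inner vertex of $\gamma_i$, then no $c\in X(p)$ is a guard of $\gamma_i$.} Otherwise $\gamma_i$ could be prolonged to $r(c,p)\in S$. In particular, $g_i\ne p$.
\end{itemize}
Call $g_i$ {\em narrow} if every point of $\gamma_i$ is left of both $g_ix_i$ and $x_{i+1}g_i$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\fill[green!15] (0,0.8)--(2.6,2.1)--(2.6,3.5)--(-2.6,3.5)--(-2.6,2.1)--cycle;
\draw[dotted] (-1,0.3)--(2.6,2.1) (1,0.3)--(-2.6,2.1);
\draw[very thick] (-2.6,0.5)--(-1.6,0)--(-1,0.3)--(1,0.3)--(1.6,0)--(2.6,0.5);
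\draw[blue] (-2.6,0.5)--(0.8,3)--(2.6,0.5);
\draw[red,thick] (0.8,3)--(1.224,1.412)--(0,0.8);
\draw[red,dashed] (1.224,1.412)--(1.6,0);
\fill (0.8,3) circle (1.6pt) node[above] {$g_i$};
\fill (1.224,1.412) circle (1.6pt) node[above left] {$g'$};
\fill (0,0.8) circle (1.6pt) node[above] {$c$};
\fill (-1,0.3) circle (1.6pt) node[above] {$p$};
\fill (-2.6,0.5) circle (1.6pt) node[left] {$x_i$};
\fill (2.6,0.5) circle (1.6pt) node[right] {$x_{i+1}$};
\node at (-1.15,-0.05) {$e$};
\node at (-1.7,2.9) {$K(\gamma_i)$};
\end{scope}
\begin{scope}[xshift=7.3cm]
\fill[blue!10] (-2.3,3)--(-2.2,0.9)--(0,0)--(2,2)--(1.6,3)--cycle;
\draw[blue] (-2.3,3)--(-2.2,0.9)--(0,0)--(2,2)--(1.6,3);
\draw[very thick] (-1.6,0)--(1.6,0);
\draw[red,thick] (1.6,0)--(2,2)--(-2.2,0.9)--(-1.6,0);
\draw[red,dashed] (-2.2,0.9)--(1.6,0);
\fill (-2.2,0.9) circle (1.6pt) node[left] {$g_0$};
\fill (2,2) circle (1.6pt) node[right] {$g_1$};
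\fill (-1.6,0) circle (1.6pt) node[below] {$a$};
\fill (1.6,0) circle (1.6pt) node[below] {$b$};
\fill (0,0) circle (1.6pt) node[below] {$x_1$};
\node at (-0.4,2.4) {$T$};
\end{scope}
\end{tikzpicture}
\caption{Left: the two moves in Lemma~\ref{narrow-lemma}. Right: part of a convex tour, and the quadrilateral used at the end of the proof.}
\label{proof-fig}
\end{figure}

\begin{lemma}\label{narrow-lemma}
No guard $g_i$ is narrow.
\end{lemma}

\begin{proof}
Move from $g_i$ along the segment to an inner vertex of $\gamma_i$, as far as possible within $K(\gamma_i)$; see Figure~\ref{proof-fig}. We stop at a point $g'$ on the line of some edge $e$ of $\gamma_i$. Let $p$ be an endpoint of $e$ that is an inner vertex of $\gamma_i$. Move along the segment $g'p$, again as far as possible within $K(\gamma_i)$, to a point $c$. Either $c=p$, or another edge line crosses the line of $e$ at $c$. Thus $c\in X(p)\cap K(\gamma_i)$, and $c$ lies in the convex hull of $\gamma_i\cup\{g_i\}$.

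If $g_i$ were narrow, this hull would be left of $g_ix_i$ and $x_{i+1}g_i$. Lemma~\ref{curve-lemma}, applied to $\gamma_i$ closed up by these two segments, would make $c$ a guard of $\gamma_i$. This contradicts (b).
\end{proof}

\begin{lemma}\label{convex-lemma}
Every point of $T$ is left of every side of $T$.
\end{lemma}

\begin{proof}
For non-integer $t$, let $\theta(t)\in\mathbb{R}$ be the direction angle of the edge containing $t$. We choose these angles so that at each vertex $\theta$ changes by the exterior angle, which lies in $(-\pi,\pi)$. The exterior angles of $P$ sum to $2\pi$, so $\theta(t+n)=\theta(t)+2\pi$.

Fix $i$, and let $t\neq g_i$ be a point of $\gamma_i$ that is not a vertex. Since $g_i\in K(\gamma_i)$, the vector from $g_i$ to $t$ has a direction angle
\[
\varphi(t)\in[\theta(t)-\pi,\ \theta(t)].
\]
The function $\varphi$ is nondecreasing along each edge. (If $g_i$ is on the line of the edge, then $\varphi$ equals $\theta-\pi$ before $g_i$ and $\theta$ after it.) An inner vertex differs from $g_i$ by (b), so the two one-sided limits of $\varphi$ there agree modulo $2\pi$. They differ by less than $2\pi$, and hence are equal. Thus $\varphi$ is nondecreasing along all of $\gamma_i$.

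Let $\alpha_i\le\beta_i$ be the limits of $\varphi$ at the two ends of $\gamma_i$. The chain lies in the wedge of directions $[\alpha_i,\beta_i]$ at $g_i$, with $x_i$ on the first ray and $x_{i+1}$ on the last. If $\beta_i-\alpha_i\le\pi$, then $g_i$ would be narrow. So Lemma~\ref{narrow-lemma} gives
\[
\theta(x_i)\ \le\ \alpha_i+\pi\ <\ \beta_i\ \le\ \theta(x_{i+1}).
\]
The sides $x_ig_i$ and $g_ix_{i+1}$ of $T$ have directions $\alpha_i+\pi$ and $\beta_i$; a side of length zero may be given any direction. Chaining these inequalities over $i$, we see that the directions of the sides of $T$ never decrease, and grow by exactly $2\pi$ in one round.

Now walk once around $T$, starting with any side of positive length, say of direction $\psi$. We first use directions in $[\psi,\psi+\pi]$, and then directions in $[\psi+\pi,\psi+2\pi]$. So our signed distance to the left of the line of that side is first nondecreasing and then nonincreasing. It starts and ends at zero, and hence is never negative.
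\end{proof}

\begin{proof}[End of the proof of Lemma~\ref{structural-lemma}]
By Lemmas~\ref{convex-lemma} and~\ref{curve-lemma}, $g_0$ sees $g_1$. Let $ab$ be the directed edge containing $x_1$; see Figure~\ref{proof-fig}. By (a), it is an edge of both $\gamma_0$ and $\gamma_1$, with $a\in\gamma_0$ and $b\in\gamma_1$. So the closed curve $Z=g_0\,a\,b\,g_1\,g_0$ lies in $P$, and both guards are left of $ab$.

By Lemma~\ref{convex-lemma}, $g_0$ is left of $x_1g_1$; equivalently, $x_1$ is left of $g_1g_0$. Therefore $a$ or $b$ is left of $g_1g_0$.
\begin{itemize}
\item If $b$ is, then $g_0$ is left of $bg_1$, and hence of all four sides of $Z$. By Lemma~\ref{curve-lemma}, $g_0$ sees all of $ab$, and $\gamma_0$ can be prolonged to $b$.
\item If $a$ is, then $g_1$ is left of $g_0a$, and hence of all four sides of $Z$. By Lemma~\ref{curve-lemma}, $g_1$ sees all of $ab$, and $\gamma_1$ can be prolonged back to $a$.
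\end{itemize}
In both cases a vertex is good, by Observation~\ref{prolong-obs}. This is a contradiction, since $S$ contains all vertices.
\end{proof}

\section{Conclusions}

Contiguous boundary guarding is tractable because every optimal solution has a guard that can be moved to a crossing of two edge lines, or a breakpoint that can be moved to a vertex. The proof uses only two global facts about a simple polygon: its exterior is connected, and its exterior angles sum to $2\pi$. It would be interesting to know whether Lemma~\ref{curve-lemma} and the convex tour can also shorten the analysis of the $O(n\log n)$-time algorithm of~\cite{Tight}.

\end{document}
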